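\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bp}{\pmb{p}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ter}{\mathrm{t}}

\title{The Supermodular Local Lemma is a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shearer's criterion, the optimal form of the Lov\'asz Local Lemma, bounds the probability of avoiding a family of events from below by the independent set polynomial $Z$ of their dependency graph. Achlioptas and Zampetakis showed that the criterion stays true, and stays optimal, when the avoidance probability is replaced by a supermodular function $f$. Their proof, like the shortest proof we know of Shearer's theorem, is an induction that compares the marginal ratios of $f$ and $Z$ through telescoping products.

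We give a proof with no inductive hypothesis, no marginal ratios and no products. Scale $Z$ until it touches $f$ from above. The gap between them is non-negative, and the recurrence for $Z$ then makes it decreasing, so the two functions also touch at the full set. That is the lower bound. For optimality we change a single value of $Z$, in place of a continuity argument. We also give a direct proof of the same authors' characterization of Shearer's region by self-bounding walks.
\end{abstract}

\section{Introduction}

Many existence proofs in combinatorics come down to showing that bad events $F_1, \ldots, F_n$ in a probability space with measure $\mu$ can all be avoided. Often one knows only the probabilities $p_i = \mu(F_i)$ and a \emph{dependency graph} $G$ on $[n] = \{1, \ldots, n\}$. Writing $\Gamma_i$ for the set of neighbors of $i$, this means that $F_i$ is independent of $\bigcap_{j \in S} \overline{F_j}$ whenever $S$ is disjoint from $\Gamma_i \cup \{i\}$. Let $\mathcal{S}(G)$ be the set of $\bp \in [0,1)^n$ for which this information forces $\mu(\bigcap_{i} \overline{F_i}) > 0$.

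\paragraph{The Lov\'asz Local Lemma.}
The LLL of Erd\H{o}s and Lov\'asz~\cite{EL}, in its asymmetric form~\cite{Spencer}, places $\bp$ in $\mathcal{S}(G)$ as soon as some $r_1, \ldots, r_n \in [0,1)$ satisfy $p_i \le r_i \prod_{j \in \Gamma_i}(1-r_j)$ for every $i$.

\paragraph{Shearer's Criterion.}
For $S \subseteq [n]$, evaluate the independent set polynomial of the subgraph induced by $S$ at $-\bp$:
\[
Z(S) = Z_G(-\bp; S) = \sum_{\substack{I \subseteq S \\ I \text{ independent}}} \ \prod_{i \in I} (-p_i) \enspace .
\]
Shearer~\cite{Shearer} (see also Scott and Sokal~\cite{SS}) proved that
\begin{equation}\label{eq:shearer}
\bp \in \mathcal{S}(G) \quad \Longleftrightarrow \quad Z(S) > 0 \text{ for all } S \subseteq [n] \enspace ,
\end{equation}
and that $Z([n])$ is then the best lower bound on the avoidance probability.

\paragraph{Supermodular Functions.}
The function $f(S) = \mu(\bigcap_{j \in S} \overline{F_j})$ is supermodular, since the part of $F_i$ left uncovered by the events in $S$ shrinks as $S$ grows. In \emph{The Lov\'asz Local Lemma is Not About Probability}~\cite{AZ}, Achlioptas and Zampetakis extended Shearer's criterion to all supermodular functions. This is the theorem of their title, and our main subject. Applied to the relative dimension of an intersection of subspaces, it yields the quantum lower bounds of~\cite{AKS, SMLM}. The same paper characterizes $\mathcal{S}(G)$ by an LLL-type condition on walks, and builds a hierarchy of local lemmata on that characterization.

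\paragraph{Earlier Proofs.}
The shortest proof of Shearer's bound that we know is Harvey and Vondr\'ak's streamlining~\cite{HV} of the original argument~\cite{Shearer, SS}, and the supermodular proof in~\cite{AZ} has the same steps. One starts from a recurrence for $Z$ and a matching inequality for $f$. One then strengthens the goal to
\begin{equation}\label{eq:old}
\frac{f(S \cup \{i\})}{f(S)} \ge \frac{Z(S \cup \{i\})}{Z(S)} \qquad \text{for all $S$ and all $i \notin S$} \enspace ,
\end{equation}
that is, to the monotonicity of $f/Z$. This is proved by induction on $|S|$, multiplying earlier instances of~\eqref{eq:old} over the neighbors of $i$, while keeping the denominators positive. A second telescoping product gives the bound. For optimality, \cite{AZ} moves along the ray through $\bp$ to the first point where some $Z(S)$ vanishes, and appeals to continuity.

\subsection{Our Contribution}

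Our main contribution is a simpler proof of the supermodular criterion (Theorem~\ref{thm:main}). It is contained in Section~\ref{sec:main} and uses no outside result.
\begin{itemize}
\item
For the lower bound, we keep the recurrence and the matching inequality, which take one line each, and replace all that follows them by one subtraction. Both are \emph{linear}, so the difference $cZ - f$ obeys an inequality of the same form. For the least $c$ that makes this difference non-negative, the term involving the graph has a known sign and can be dropped. Thus we never need~\eqref{eq:old}, never order a neighborhood, and never divide by $f$.
\item
For optimality, we leave $\bp$ as it is, take a minimal set on which $Z$ is not positive, and reset that one value to zero.
\end{itemize}
The new argument needs less than the induction does. It uses the inequality for $f$ in only \emph{one} direction $i$ at each set $S$, and so it applies even where~\eqref{eq:old} is false (Theorem~\ref{thm:compare} and Example~\ref{ex:one}).

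Scaling a positive solution until it touches another function is a classical device, familiar from maximum principles~\cite{PW} and Perron--Frobenius theory. We have not seen it used to prove Shearer's bound. The ratio $f/Z$ and the extremal role of $Z$ go back to Shearer, and the observation that supermodularity gives the inequality for $f$ is from~\cite{AZ}. \medskip

To cover the other characterization in~\cite{AZ}, we also reprove the walk criterion (Theorem~\ref{thm:walks}). Its tree of walks and telescoping identity come from~\cite{SS, Weitz}. The proof in~\cite{AZ} uses three lemmata, to translate positivity into a condition on ratios, to evaluate the tree from its leaves, and to compare it with the trees of induced subgraphs. Achlioptas, Kritharidis and Zampetakis outline a similar route for their recent generalization~\cite[Theorem~2.3]{AKZ}. We show that the textbook induction for the LLL, with a suitable hypothesis, makes these steps unnecessary. Here the gain is one of economy, and we claim no new method.

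\section{Statement of Results}

Fix a graph $G$ on $[n]$ and a vector $\bp \in [0,1)^n$. We write $S + i$ for $S \cup \{i\}$, always with $i \notin S$, and $S - i$ for $S \setminus \{i\}$. For a set function $f$, let $\Delta_i f(S) = f(S+i) - f(S)$. The words ``increasing'' and ``decreasing'' refer to inclusion and are meant in the weak sense.

\subsection{Supermodular Functions and the Independent Set Polynomial}

\begin{definition}
A function $f : 2^{[n]} \to \Real$ is \emph{supermodular} if each $\Delta_i f$ is increasing on the subsets of $[n] - i$. It \emph{factorizes according to $\bp, G$} if $f(S+i) \ge (1-p_i) f(S)$, or equivalently $\Delta_i f(S) \ge -p_i f(S)$, whenever $S$ is disjoint from $\Gamma_i + i$.
\end{definition}

\begin{restatable}{thm}{mainthm}\label{thm:main}\emph{(Supermodular Shearer criterion~\cite{AZ})}
\begin{itemize}
\item[(i)] Suppose that $Z(S) > 0$ for all $S \subseteq [n]$. If $f$ is supermodular, factorizes according to $\bp, G$, and has $f(\emptyset) > 0$, then $f(T) \ge f(\emptyset) Z(T) > 0$ for all $T \subseteq [n]$.
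\item[(ii)] Suppose that $Z(S) \le 0$ for some $S \subseteq [n]$. Then some supermodular $f \ge 0$ with $f(\emptyset) = 1$ factorizes according to $\bp, G$ and takes the value $0$.
\end{itemize}
\end{restatable}

In~\cite{AZ} the set $T$ is written as its characteristic vector $\pmb{x}$, so that $Z(T) = Z_G(-p_1x_1, \ldots, -p_nx_n)$. The statement there assumes $f \ge 0$ in (i) and strict inequality in (ii); we need neither.

\subsection{A Comparison Principle}

The proof of part (i) works with any positive function that satisfies the recurrence for $Z$ as an inequality, and one direction at each set is enough.

\begin{restatable}{thm}{comparethm}\label{thm:compare}
Let $f$ and $\varphi$ be real functions on the subsets of $T \subseteq [n]$, with $f(\emptyset) \ge 0$ and $\varphi > 0$. Suppose that for each $S \subsetneq T$ there is at least one $i \in T \setminus S$ such that
\[
\Delta_i f(S) \ge -p_i f(S \setminus \Gamma_i) \qquad \text{and} \qquad \Delta_i \varphi(S) \le -p_i \varphi(S \setminus \Gamma_i) \enspace .
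\]
Then $f(T)/\varphi(T) \ge f(\emptyset)/\varphi(\emptyset)$.
\end{restatable}

Test functions like $\varphi$, with one element selected from each set, also appear in the Kirkwood--Salsburg approach to the convergence of cluster expansions~\cite{BFP, JK}. Choosing $\varphi$ to be a product gives the following corollary, which~\cite{AZ} obtains by citing Dobrushin's lower bound on $Z$.

\begin{corollary}[Supermodular Local Lemma~\cite{AZ}]\label{cor:lll}
Let $f$ be supermodular, factorize according to $\bp, G$, and have $f(\emptyset) > 0$. If $r_1, \ldots, r_n \in [0,1)$ satisfy $p_i \le r_i \prod_{j \in \Gamma_i}(1-r_j)$ for every $i$, then $f(T) \ge f(\emptyset) \prod_{j \in T}(1-r_j)$ for all $T \subseteq [n]$.
\end{corollary}

\begin{example}\label{ex:one}
Let $G$ be two isolated vertices, $\bp = (\frac12, \frac12)$, $T = \{1,2\}$ and $\varphi = Z$. Let $f$ agree with $Z$ except that $f(\{2\}) = 0$. Theorem~\ref{thm:compare} applies, with $i$ the least element outside $S$. Yet~\eqref{eq:old} fails for $S = \emptyset$, $i = 2$, and is undefined for $S = \{2\}$.
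\end{example}

\subsection{Shearer's Condition and Self-bounding Walks}

We denote the last vertex of a walk $w$ by $\ter(w)$, and the walk that continues from $w$ to $j$ by $wj$.

\begin{definition}
The set $\mathcal{B}(G)$ of \emph{self-bounding walks}, and the set $A(w)$ of vertices \emph{available} to each such walk, are generated by two rules.
\begin{itemize}
\item Each one-vertex walk $(i)$ is in $\mathcal{B}(G)$, and $A((i)) = [n] - i$.
\item If $w \in \mathcal{B}(G)$ ends at $i$ and $j \in A(w) \cap \Gamma_i$, then $wj \in \mathcal{B}(G)$, and $A(wj) = A(w) \setminus \{k \in \Gamma_i : k \ge j\}$.
\end{itemize}
We write $\Ext(w) = \{wj : j \in A(w) \cap \Gamma_{\ter(w)}\}$.
\end{definition}

Note that $\ter(w) \notin A(w)$ always. The complement of $A(w)$ is the forbidden set of~\cite{AZ}. We have made explicit that the starting vertex is forbidden, as it must be for the walks to be self-avoiding.

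\begin{definition}
The vector $\bp$ is \emph{valid} for $\mathcal{B}(G)$ if some $L : \mathcal{B}(G) \to [0,1)$ satisfies
\begin{equation}\label{eq:valid}
p_{\ter(w)} \le L(w) \prod_{y \in \Ext(w)} (1 - L(y)) \qquad \text{for all } w \in \mathcal{B}(G) \enspace .
\end{equation}
\end{definition}

\begin{restatable}{thm}{walkthm}\label{thm:walks}\emph{(Walk criterion~\cite{AZ})}
$Z(S) > 0$ for all $S \subseteq [n]$ if and only if $\bp$ is valid for $\mathcal{B}(G)$.
\end{restatable}

In~\cite{AZ} the first condition is written as $\bp \in \mathcal{S}(G)$ and converted to the form above by quoting~\eqref{eq:shearer}. That conversion is our only use of~\eqref{eq:shearer}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\mainthm*

\begin{proof}
The independent subsets of $S + i$ that contain $i$ are the sets $I + i$ with $I \subseteq S \setminus \Gamma_i$ independent. Hence
\begin{equation}\label{eq:Z}
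\Delta_i Z(S) = -p_i Z(S \setminus \Gamma_i) \enspace .
\end{equation}

\noindent (i) Supermodularity and then factorization give
\begin{equation}\label{eq:f}
\Delta_i f(S) \ge \Delta_i f(S \setminus \Gamma_i) \ge -p_i f(S \setminus \Gamma_i) \enspace .
\end{equation}
Fix $T$, let $c = \max_{S \subseteq T} f(S)/Z(S)$, and put $g = cZ - f$. On the subsets of $T$, the function $g$ is non-negative and has a zero. It is also decreasing there, because by~\eqref{eq:Z} and~\eqref{eq:f},
\[
\Delta_i g(S) \le -p_i \, g(S \setminus \Gamma_i) \le 0 \qquad \text{whenever } S + i \subseteq T \enspace .
\]
So $g(T) = 0$. Since $c \ge f(\emptyset)/Z(\emptyset) = f(\emptyset)$, we get $f(T) = cZ(T) \ge f(\emptyset) Z(T) > 0$. \medskip

\noindent (ii) Let $T$ be an inclusion-minimal set with $Z(T) \le 0$, and define
\[
f(S) = \max\{Z(S \cap T), 0\} \enspace .
\]
Then $f \ge 0$, $f(\emptyset) = 1$ and $f(T) = 0$. For $i \notin T$ we have $\Delta_i f = 0$, which meets the requirements of both supermodularity and factorization. As $f(S)$ depends only on $S \cap T$, it remains to check them for $i \in T$ and $S \subseteq T - i$.

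By minimality, $Z$ is positive on the proper subsets of $T$, so by~\eqref{eq:Z} it is decreasing on the subsets of $T$. By~\eqref{eq:Z} again, $\Delta_i Z$ is increasing on the subsets of $T - i$. On these sets $\Delta_i f$ equals $\Delta_i Z$, except at the largest one, $T - i$, where it is greater by $-Z(T) \ge 0$. So $\Delta_i f$ is increasing too. Finally, if $S \subseteq T - i$ is disjoint from $\Gamma_i$, then $\Delta_i f(S) \ge \Delta_i Z(S) = -p_i Z(S) = -p_i f(S)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:compare}}

\comparethm*

\begin{proof}
Let $c = \max_{S \subseteq T} f(S)/\varphi(S)$, so that $c \ge f(\emptyset)/\varphi(\emptyset) \ge 0$ and $g = c\varphi - f \ge 0$. Let $S$ be a largest set with $g(S) = 0$. If $S \ne T$, the element $i$ provided for $S$ gives
\[
0 \le g(S+i) \le g(S) - p_i \, g(S \setminus \Gamma_i) \le 0 \enspace ,
\]
contradicting the choice of $S$. Hence $S = T$ and $f(T)/\varphi(T) = c$.
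\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lll}]
Apply Theorem~\ref{thm:compare} with $\varphi(S) = \prod_{j \in S}(1-r_j)$. The inequality for $f$ is~\eqref{eq:f}, which uses only supermodularity and factorization. For $\varphi$ we have
\[
-\Delta_i \varphi(S) = r_i \varphi(S) = r_i \, \varphi(S \setminus \Gamma_i) \prod_{j \in S \cap \Gamma_i}(1-r_j) \ge p_i \varphi(S \setminus \Gamma_i) \enspace . \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:walks}}

\walkthm*

\begin{proof}
Let $w \in \mathcal{B}(G)$ end at $i$, and let $S \subseteq A(w)$. Build $S$ from $S \setminus \Gamma_i$ by adding the elements of $S \cap \Gamma_i$ in increasing order. Just before $j$ is added, the current set is $S_j := S \cap A(wj)$. So, provided $Z$ is positive on the subsets of $S$,
\begin{equation}\label{eq:tele}
\frac{Z(S)}{Z(S \setminus \Gamma_i)} = \prod_{j \in S \cap \Gamma_i} \frac{Z(S_j + j)}{Z(S_j)} \enspace .
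\end{equation}

\noindent $\Longrightarrow$ For a walk $w$ with $\ter(w) = i$ and $A(w) = S$, set
\[
L(w) = 1 - \frac{Z(S+i)}{Z(S)} = p_i \frac{Z(S \setminus \Gamma_i)}{Z(S)} \enspace ,
\]
the two expressions being equal by~\eqref{eq:Z}. The first shows that $L(w) < 1$ and the second that $L(w) \ge 0$. Here $S_j = A(wj)$, so the right side of~\eqref{eq:tele} is $\prod_{y \in \Ext(w)}(1-L(y))$. Thus~\eqref{eq:valid} holds with equality. \medskip

\noindent $\Longleftarrow$ Let $L$ satisfy~\eqref{eq:valid}. We show by induction on $|S|$ that $Z(S) > 0$ and that
\begin{equation}\label{eq:ind}
Z(S + \ter(w)) \ge (1 - L(w)) Z(S) \qquad \text{for every $w \in \mathcal{B}(G)$ with $S \subseteq A(w)$} \enspace .
\end{equation}
Positivity is clear for $S = \emptyset$. Otherwise pick $k \in S$; the inductive hypothesis for $S - k$ and the walk $(k)$ gives $Z(S) > 0$.

Now let $S \subseteq A(w)$ and $i = \ter(w)$. Each $S_j$ is a proper subset of $S$ contained in $A(wj)$, so the factor for $j$ in~\eqref{eq:tele} is at least $1 - L(wj)$. Including the factors $1 - L(y) \le 1$ for the other extensions $y$ of $w$ can only lower the product. Therefore, by~\eqref{eq:valid} and~\eqref{eq:Z},
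\[
L(w) Z(S) \ge L(w) \, Z(S \setminus \Gamma_i) \prod_{y \in \Ext(w)} (1 - L(y)) \ge p_i Z(S \setminus \Gamma_i) = Z(S) - Z(S+i) \enspace ,
\]
which is~\eqref{eq:ind}.
\end{proof}

\end{document}
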